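\documentclass{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\G}{\mathbb{G}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Cu}{\operatorname{Cu}}
\newcommand{\op}{{\rm op}}
\newcommand{\ot}{\otimes}
\newcommand{\Cr}{\mathrm{C}^*_r}
\numberwithin{equation}{section}

\begin{document}
\title[Simple embeddings and the quantum Rosenberg Conjecture]{Simple nuclear embeddings, unimodularity and the quantum Rosenberg Conjecture}
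\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every unital separable nuclear C*-algebra with a faithful tracial state embeds, preserving the trace, in a simple nuclear C*-algebra with a unique tracial state. Together with a recent theorem of Lin on simple algebras, this yields the quantum Rosenberg Conjecture for all countable amenable unimodular discrete quantum groups, with no Baum--Connes or UCT assumption. Independently of Lin's theorem, we prove that stable finiteness of the reduced C*-algebra is equivalent to unimodularity for a class of amenable discrete quantum groups which contains all those of subexponential growth.
\end{abstract}
\maketitle

\section{Introduction}

A discrete group whose reduced C*-algebra is quasidiagonal must be amenable \cite{Ros}. The converse, known as the Rosenberg Conjecture, was proved by Tikuisis, White and Winter \cite{TWW}. They showed that faithful tracial states on separable nuclear C*-algebras satisfying the Universal Coefficient Theorem (UCT) are quasidiagonal, and for amenable groups the UCT is due to Tu \cite{Tu}.

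Arano and Skalski considered the same question for a countable discrete quantum group $\Gamma$. By \cite[Theorem 6.1]{AS}, quasidiagonality of $\Cr(\Gamma)$ forces $\Gamma$ to be amenable. The converse holds if $\Gamma$ is unimodular and has their $\langle{\rm Cof}\rangle$-Baum--Connes property, and it fails for the non-unimodular dual of $SU_q(2)$. This suggests the following statement:
\begin{equation}\label{ideal}
\Cr(\Gamma)\text{ is quasidiagonal}\iff \Gamma\text{ is amenable and unimodular.}
\end{equation}
Two things separate their theorem from \eqref{ideal}. The Baum--Connes property is not known for general amenable quantum groups, and the need for unimodularity is shown there only by an example.

Lin has recently announced that tracial states on unital separable \emph{simple} nuclear C*-algebras are quasidiagonal, without the UCT \cite[Theorem 1.3]{Lin}. This does not apply to $\Cr(\Gamma)$, which has a character when $\Gamma$ is amenable. As for unimodularity, So\l tan showed that it follows from residual finite dimensionality, or from the existence of a separating family of tracial states \cite{Soltan}. Quasidiagonal algebras need not have either property.

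In this paper we address both points. First, we embed an arbitrary unital separable nuclear C*-algebra with a faithful tracial state in a simple nuclear one with a unique tracial state (Theorem \ref{thm:embed}). The quasidiagonality problem for tracial states on nuclear C*-algebras (see \cite[Problem IX]{STW} and \cite{Winter}) is therefore equivalent to its simple monotracial case. With Lin's theorem this removes the Baum--Connes hypothesis altogether. Second, we show by an index argument that $\Cr(\Gamma)$ is not even stably finite when $\Gamma$ is amenable, non-unimodular and of subexponential growth. In fact only the maximal unimodular quotient of one finitely generated non-unimodular subgroup has to be controlled, and this quotient may also be any classical group (Theorem \ref{thm:finite}). Thus \eqref{ideal} holds for all unimodular $\Gamma$ and for all $\Gamma$ of subexponential growth (Theorem \ref{thm:main}).

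There are two limitations. Lin's paper is a preprint, and we have not verified its proof. The statements that depend on it are marked $(\dagger)$, and everything else rests on published results. Moreover, we do not prove that unimodularity is necessary for \emph{every} amenable $\Gamma$, so one implication of \eqref{ideal} remains open in general.

Section 2 fixes notation and states the results we quote. Section 3 contains the embedding theorem. In Section 4 we give an index criterion for infiniteness and prove the estimates needed to use it, and in Section 5 we apply them to quantum groups. Section 6 returns to the Rosenberg Conjecture.

\section{Preliminaries}

\subsection{Quantum groups}
We refer to \cite{NT} for the general theory. Let $\Gamma$ be a discrete quantum group with compact dual $\G$, Hopf $*$-algebra $\cO(\G)$ and Haar state $h$. The state $h$ is faithful on $\Cr(\Gamma)\supset\cO(\G)$. For $x\in\cO(\G)$, $\|x\|$ denotes the universal C*-norm. Recall that $\Gamma$ is \emph{unimodular} (or $\G$ is of \emph{Kac type}) if $h$ is tracial, equivalently if the antipode satisfies $S^2=\id$. If $\Gamma$ is amenable, then $\Cr(\Gamma)$ is nuclear \cite{BT}. \emph{Subgroups} of $\Gamma$ correspond to Hopf $*$-subalgebras of $\cO(\G)$, and $\Gamma$ is \emph{classical} if $\cO(\G)$ is a group algebra.

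Let $U=(u_{ij})\in M_N(\cO(\G))$ be a unitary representation. We always choose the basis so that its Woronowicz matrix is diagonal, $\rho=\diag(\rho_1,\dots,\rho_N)$ with $\rho_i>0$. Then $S^2(u_{ij})=\rho_i\rho_j^{-1}u_{ij}$, and the matrix $(\rho_i^{1/2}\rho_j^{-1/2}u_{ij}^*)_{i,j}$ is unitary. In particular
\begin{equation}\label{twisted}
\sum_k\rho_k^{-1}u_{ik}^*u_{jk}=\delta_{ij}\rho_i^{-1}.
\end{equation}
Put $j=i$, multiply by $\rho_i$, sum over $i$ and compare with $U^*U=1$. This gives
\begin{equation}\label{balance}
\sum_{i,j}\Big(\frac{\rho_i}{\rho_j}-1\Big)u_{ij}^*u_{ij}=0.
\end{equation}

Suppose that $\Gamma$ is \emph{finitely generated}, that is, the entries of some $U$ generate $\cO(\G)$ as a $*$-algebra. Put
\[\Sigma=\{u_{ij},\,u_{ij}^*:\rho_i\neq\rho_j\},\]
and let $I$ be the two-sided ideal generated by $\Sigma$. It is a Hopf $*$-ideal, and $\cO(\G)/I=\cO(\K)$, where $\K$ is the maximal quantum subgroup of $\G$ of Kac type (cf.\ \cite{Soltan}). We call the dual of $\K$ the \emph{unimodular quotient} of $\Gamma$. It does not depend on $U$, and $\Gamma$ is unimodular if and only if $I=0$. The universal C*-algebra of $\K$ is the quotient of that of $\G$ by the closure of $I$. Hence
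\begin{equation}\label{lift}
\|x+I\|=\inf_{y\in I}\|x+y\|,\qquad x\in\cO(\G).
\end{equation}

Let $\cO_n(\G)$ be the span of the products of at most $n$ entries of $U$ and $U^*$. We say that $\Gamma$ has \emph{subexponential growth} if $(\dim\cO_n(\G))^{1/n}\to1$. An arbitrary $\Gamma$ has subexponential growth if all its finitely generated subgroups do. Such quantum groups are amenable \cite[Theorem 4.6]{DPR}.

\begin{df}
A finitely generated discrete quantum group is \emph{tame} if its unimodular quotient is classical or has subexponential growth. A discrete quantum group is \emph{locally tame} if it is an increasing union of tame subgroups.
\end{df}

Since $\cO_n(\K)$ is a quotient of $\cO_n(\G)$, every countable discrete quantum group of subexponential growth is locally tame.

\subsection{Traces and comparison}
A \emph{trace} on a C*-algebra $B$ is a lower semicontinuous tracial weight $\tau\colon B_+\to[0,\infty]$, not necessarily densely defined. It is extended to matrices without normalisation. We use the standard inequalities
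\[\tau(|x+y|)\le\tau(|x|)+\tau(|y|),\qquad\tau(|xyz|)\le\|x\|\,\tau(|y|)\,\|z\|.\]
On the ideal $\{x:\tau(|x|)<\infty\}$ the trace extends linearly, and $\tau(xy)=\tau(yx)$ and $|\tau(xy)|\le\tau(|x|)\|y\|$ for $x$ in this ideal and $y$ a multiplier. If $a\ge0$ lies in the closure of this ideal, then $\tau((a-\varepsilon)_+)<\infty$ for all $\varepsilon>0$.

We write $[a]$ for the class of $a$ in the Cuntz semigroup $\Cu(B)$, $d_\tau(a)=\lim_n\tau(a^{1/n})$, and $\cQ$ for the universal UHF algebra. The following form of strict comparison combines almost unperforation \cite{RordamZ}, \cite[Theorem 4.4 and Proposition 6.2]{ERS}, and Haagerup's theorem on quasitraces (\cite{Haagerup}, \cite[Remark 2.29(i)]{BK}).

\begin{thm}\label{thm:comparison}
Let $B$ be exact and let $x,y\in\Cu(B\ot\cQ)$. Suppose that $x$ lies in the ideal generated by $y$, and that $d_\tau(x)<d_\tau(y)$ for every trace $\tau$ on $B\ot\cQ$ with $0<d_\tau(y)<\infty$. Then $x\le y$.
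\end{thm}

\subsection{Quasidiagonality}
A tracial state $\tau$ on a separable C*-algebra $A$ is \emph{quasidiagonal} if there are completely positive contractions $\phi_n\colon A\to M_{k_n}$ which are asymptotically multiplicative in norm and satisfy ${\rm tr}\circ\phi_n\to\tau$ pointwise. An algebra with a faithful quasidiagonal tracial state is quasidiagonal. A unital quasidiagonal algebra is stably finite and has a quasidiagonal tracial state. For these facts see \cite[Chapter 7]{BO} and \cite[Section 1]{TWW}.

\begin{thm}[Schafhauser {\cite[Theorem A]{Sch}}]\label{thm:Sch}
A separable exact C*-algebra which satisfies the UCT and has a faithful amenable tracial state admits a trace-preserving embedding in a unital simple AF algebra with a unique tracial state.
\end{thm}

We apply this only to unitised cones, for which the UCT is automatic. The next theorem is the unpublished result behind the statements marked $(\dagger)$.

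\begin{thm}[Lin {\cite[Theorem 1.3]{Lin}}]\label{thm:Lin}
Every tracial state on a unital separable simple nuclear C*-algebra is quasidiagonal.
\end{thm}

\section{Bernoulli crossed products}

Throughout this section $A$ is a unital separable nuclear C*-algebra with a faithful tracial state $\tau$. We place $A$ in the multiplier algebra of a simple AF algebra, and then form a Bernoulli shift with different boundary conditions at $-\infty$ and $+\infty$.

The use of cones in this subject goes back to Voiculescu \cite{Voi} and is central to \cite{TWW}. Bernoulli crossed products were used for the Rosenberg Conjecture in \cite{ORS}. Constructions which obtain a simple algebra by shifting a chain of ideals appear in \cite{Kumjian} and \cite{RordamActa}, but the algebras built there have no tracial state.

\begin{lem}\label{lem:site}
There are a unital separable nuclear C*-algebra $E$, a faithful bounded trace $\theta$ on $E$, an essential simple ideal $L\subset E$ and projections $p\in L$, $q=1-p$ such that:
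\begin{enumerate}
\item $\theta(p)=\theta(q)=1$, and $q$ is full in $E$;
\item $p=e_0+e_1$ for two equivalent orthogonal projections $e_0,e_1$;
\item every bounded trace on $L$ is a multiple of $\theta|_L$, and $\theta(x)=\lim_n\theta(l_nx)$ for $x\in E$ and an approximate unit $(l_n)$ of $L$;
\item $A$ is a unital subalgebra of $qEq$, and $\theta|_A=\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
The unitisation of the cone $CA=C_0((0,1])\ot A$ is nuclear and homotopy equivalent to $\CC$. It carries the faithful tracial state $\int\tau(\cdot)\,dt$, which is amenable by nuclearity. Theorem \ref{thm:Sch} gives a trace-preserving inclusion $CA\subset F$, where $F$ is a unital simple AF algebra with a unique tracial state. Replacing $F$ by $F\ot M_2$, we may assume that $1_F$ is a sum of two equivalent orthogonal projections.

Let $g=t\ot1\in CA$, and let $L$ be the hereditary subalgebra of $M_2(F)$ generated by $\diag(g,1_F)$. It is a simple AF algebra, with approximate unit $l_n=\diag(g^{1/n},1_F)$. Put $p=\diag(0,1_F)$. Then $pLp=F$ is a full corner. So (2) holds, and every bounded trace on $L$ is a multiple of the restriction $\theta$ of the unnormalised trace of $M_2(F)$. Extend $\theta$ to a faithful trace on $M(L)$ by $\theta(x)=\lim_n\theta(l_nx)$.

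The diagonal inclusion $CA\oplus\CC\to L$ is nondegenerate, so it extends to a unital embedding $A\oplus\CC\to M(L)$. The unit of $A$ becomes $q=1-p$, and
\[\theta(a)=\lim_n\int_0^1t^{1/n}\tau(a)\,dt=\tau(a),\qquad a\in A.\]
Put $E=L+A\subset M(L)$. It is nuclear, being an extension of a quotient of $A$ by $L$. The ideal generated by $q$ meets the essential simple ideal $L$, so it contains $p$. Thus $q$ is full.
\end{proof}

For a finite interval $[m,n]\subset\Z$ let $E_{[m,n]}$ be the tensor product of copies of $E$ indexed by $[m,n]$. For $[m,n]\subset[m',n']$ we embed $E_{[m,n]}$ in $E_{[m',n']}$ by
\[x\mapsto p\ot\dots\ot p\ot x\ot q\ot\dots\ot q.\]
Let $\cE$ be the inductive limit. It is separable and nuclear. Elements of the subalgebras $E_{[m,n]}$ will be called \emph{local}. Translation by one site defines an automorphism $\sigma$ of $\cE$. As $\theta(p)=\theta(q)=1$, the tensor powers of $\theta$ are compatible and define a $\sigma$-invariant tracial functional $\theta_\infty$ on the local elements.

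Let $P_j\in\cE$ be the projection which equals $p$ at the sites $i<j$ and $q$ at the sites $i\ge j$, so that $\sigma(P_j)=P_{j+1}$. Write $u$ for the unitary implementing $\sigma$ in $\cE\rtimes_\sigma\Z$, and $\Phi\colon\cE\rtimes_\sigma\Z\to\cE$ for the canonical faithful conditional expectation.

An element $y\in E$ acts at the site $j$ as a multiplier $y^{(j)}$ of $\cE$. Given $n$ and a word $w\in\{0,1\}^m$, put
\[f_w=e_{w_1}^{(-n-m)}e_{w_2}^{(-n-m+1)}\cdots e_{w_m}^{(-n-1)}.\]
For $x\in E_{[-n,n]}$, the projection $f_w$ commutes with $x$, $\|f_wx\|=\|x\|$, and $\sum_wf_wx=x$. Moreover, for $k\ne0$,
\begin{equation}\label{marker}
f_w\,xu^kf_w=xf_w\sigma^k(f_w)u^k=0\quad\text{if $w_i\ne w_{i+|k|}$ for some $i$.}
\end{equation}

\begin{lem}\label{lem:simple}
The C*-algebra $\cE\rtimes_\sigma\Z$ is simple.
\end{lem}

\begin{proof}
Let $J$ be a closed ideal. Suppose first that $J\cap\cE\ne0$. Then $J$ meets some $E_{[-n,n]}$. The tensor power of $L$ is an essential simple ideal of $E_{[-n,n]}$, so it is contained in $J$. Hence $J$ contains $p\ot\dots\ot p=P_{n+1}$ and, after conjugation by powers of $u$, every $P_j$. Now $P_j=q\ot\dots\ot q$ is full in $E_{[j,k]}$ for each $k\ge j$. So $J$ contains $\cE$, and $J$ is the whole algebra.

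Suppose now that $J\cap\cE=0$, so that the quotient map is isometric on $\cE$. Let $x=\sum_{|k|\le K}x_ku^k$ with $x_k\in E_{[-n,n]}$, and let $w=(1,0,\dots,0)$ have length $K+1$. By \eqref{marker}, $f_wxf_w=f_wx_0$. Therefore
\[\|x+J\|\ge\|f_wx_0\|=\|x_0\|=\|\Phi(x)\|.\]
By continuity $\|x+J\|\ge\|\Phi(x)\|$ for all $x$. Thus $\Phi(J)=0$, and $J=0$.
\end{proof}

\begin{lem}\label{lem:trace}
The corner $B=P_0(\cE\rtimes_\sigma\Z)P_0$ has a unique tracial state, and it agrees with $\theta_\infty$ on the local elements of $P_0\cE P_0$.
\end{lem}

\begin{proof}
The algebra $P_0\cE P_0$ is the infinite tensor product of copies of $pEp$ and $qEq$, and $\theta_\infty$ extends to a product state on it. The composition of this state with $\Phi$ is tracial on $B$, because $\theta_\infty$ is tracial and $\sigma$-invariant.

Let $\mu$ be any tracial state on $B$. Since $P_0$ is full, $\mu$ extends to a densely defined trace on $\cE\rtimes_\sigma\Z$. This trace is finite on projections, so it is defined on $xu^k$ for all local $x$.

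Let $k\neq0$ and $x\in E_{[-n,n]}$, and write $1_n$ for the unit of $E_{[-n,n]}$. The $2^m$ projections $f_w1_n$, $w\in\{0,1\}^m$, are equivalent and have sum $1_n$. By \eqref{marker}, at most $2^{|k|}$ terms in
\[\mu(xu^k)=\sum_w\mu(f_wxu^k)=\sum_w\mu(f_wxu^kf_w)\]
are nonzero. Each has modulus at most $2^{-m}\|x\|\mu(1_n)$. Letting $m\to\infty$ we get $\mu(xu^k)=0$.

It remains to identify $\mu$ on local elements. Fix $j\le n$ and put
\[\nu(x,y)=\mu(x\ot y)-\theta(x)\mu(y),\qquad x\in E,\ y\in E_{[j+1,n]},\]
where $x$ occupies the site $j$ and $E_{[n+1,n]}=\CC P_{n+1}$. For $y\ge0$ the functional $\mu(\,\cdot\ot y)$ is a bounded trace on $E$, whose value at $p$ is $\mu(y)$. By Lemma \ref{lem:site}(3) it equals $\mu(y)\theta$ on $L$ and dominates $\mu(y)\theta$ on $E_+$. So $\nu$ is a bounded trace in each variable when the other one is positive. Furthermore
\[\nu(q,q\ot\dots\ot q)=\mu(P_j)-\mu(P_{j+1})=0.\]
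A bounded trace which vanishes on a full projection is zero. Using this in each variable in turn, we get $\nu=0$. By induction
\[\mu(x_j\ot\dots\ot x_n)=\theta(x_j)\cdots\theta(x_n)\,\mu(P_{n+1}),\]
and $\mu(P_{n+1})=\mu(P_0)=1$.
\end{proof}

\begin{thm}\label{thm:embed}
Let $A$ be a unital separable nuclear C*-algebra with a faithful tracial state $\tau$. Then $A$ embeds unitally in a unital separable simple nuclear $\cQ$-stable C*-algebra which has a unique tracial state, and this state restricts to $\tau$.
\end{thm}

\begin{proof}
The algebra $B$ of Lemma \ref{lem:trace} is unital, separable and nuclear, and it is simple by Lemma \ref{lem:simple}. The inclusion $A\subset qEq\subset E_{[0,0]}$ is a unital trace-preserving embedding in $B$. Now pass to $B\ot\cQ$.
\end{proof}

\begin{cor}\label{cor:reduction}
The following statements are equivalent.
\begin{enumerate}
\item Every tracial state on every separable nuclear C*-algebra is quasidiagonal.
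\item Every unital separable simple nuclear $\cQ$-stable C*-algebra with a unique tracial state is quasidiagonal.
\end{enumerate}
$(\dagger)$ By Theorem \ref{thm:Lin}, both hold.
\end{cor}

\begin{proof}
Tracial states on simple algebras are faithful, so (1) implies (2), and so does Theorem \ref{thm:Lin}. Assume (2), and let $\tau$ be a tracial state on a separable nuclear algebra $A$. Unitising and dividing by the ideal $\{a:\tau(a^*a)=0\}$ preserve nuclearity, so we may assume that $A$ is unital and $\tau$ is faithful. The algebra given by Theorem \ref{thm:embed} is quasidiagonal, and hence has a quasidiagonal tracial state. This is its only tracial state, and it restricts to $\tau$.
\end{proof}

\section{Index and summability}

We now turn to non-unimodular quantum groups. The plan is to find two equivalent projections whose difference has strictly positive index with respect to every trace that detects it. This is a form of the index obstruction to finiteness of extensions due to Spielberg \cite{Spielberg}. The main work is to show that the difference is of trace class.

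\subsection{Pairs of projections}
The computation \eqref{index} below is that of Avron, Seiler and Simon \cite{ASS}.

\begin{prop}\label{prop:criterion}
Let $B$ be a unital exact C*-algebra, let $P,P'\in M_n(B)$ be distinct equivalent projections, and put $D=P-P'$. Suppose that there are $\delta\in(0,1)$ and $\kappa>0$ such that every trace $\tau$ on $B$ with $d_\tau((P(1-P')P-\delta)_+)<\infty$ satisfies
\[\tau(|D|)<\infty\quad\text{and}\quad\tau(D)\ge\kappa\,\tau(|D|).\]
Then $B$ is not stably finite.
\end{prop}

\begin{proof}
The element $R=D^2$ commutes with $P$ and $P'$, and we have $PR=P(1-P')P$ and $P'R=P'(1-P)P'$. For $0<t<1$ define elements of $\Cu(B\ot\cQ)$ by
\[X_t=[P(R-t)_+],\qquad Y_t=[P'(R-t)_+],\qquad Z_t=[P(t-R)_+].\]
If $f(r)=((t-r)_+/(1-r))^{1/2}$ and $v=P'Pf(R)$, then $v^*v=P(t-R)_+$ and $vv^*=P'(t-R)_+$. So $Z_t=[P'(t-R)_+]$ as well. By functional calculus,
\begin{equation}\label{cover}
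X_t+Z_t\le[P],\qquad[P']\le Y_s+Z_t\quad(0<s<t<1).
\end{equation}

Let $\tau$ be a trace with $\tau(|D|)<\infty$. The element $V=1-P-P'$ anticommutes with $D$, and $V^2=1-R$. For $g\in C[0,1]$ we get
\[\tau(DV^2g(R))=\tau(VDVg(R))=-\tau(DV^2g(R)),\]
so $\tau(D(1-R)g(R))=0$. By continuity $\tau(Dg(R))=g(1)\tau(D)$ for all $g\in C[0,1]$. Let $g$ increase to the indicator function of $(t,1]$. Since then $g(R)\le|D|/t$, we obtain
\begin{equation}\label{index}
d_\tau(X_t)-d_\tau(Y_t)=\tau(D),\qquad d_\tau(X_t),\ d_\tau(Y_t)\le\tau(|D|)/t.
\end{equation}

Let $J$ be the closed ideal of $B$ generated by the entries of $P(R-\delta)_+$. Apply the hypothesis to the trace which is $0$ on $J_+$ and $\infty$ elsewhere. It shows that $D\in M_n(J)$. Thus $X_\delta\ne0$, and every $Y_t$ lies in the ideal generated by $X_\delta$.

Choose an integer $m>3/(\kappa\delta)$, put $t_j=\delta(m+j)/(2m)$ for $0\le j\le m$, and set
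\[x=X_\delta+\sum_{j=1}^mY_{t_{j-1}},\qquad y=\sum_{j=1}^mX_{t_j}.\]
As $t_m=\delta$, the element $x$ lies in the ideal generated by $y$. Let $\tau$ be a trace on $B\ot\cQ$ with $0<d_\tau(y)<\infty$. The hypothesis applies to its restriction to $B$, and $\tau(|D|)>0$. By \eqref{index},
\[d_\tau(y)-d_\tau(x)=m\tau(D)+d_\tau(Y_\delta)-d_\tau(Y_{\delta/2})-d_\tau(X_\delta)\ge\Big(m\kappa-\frac3\delta\Big)\tau(|D|)>0.\]
Theorem \ref{thm:comparison} gives $x\le y$. Together with \eqref{cover} this yields
\[m[P]+X_\delta=m[P']+X_\delta\le x+\sum_{j=1}^mZ_{t_j}\le y+\sum_{j=1}^mZ_{t_j}\le m[P].\]
Since $X_\delta\ne0$, the direct sum of $m$ copies of $P$ is an infinite projection over $B\ot\cQ$ \cite[Lemma 3.1]{KR}. But $B\ot\cQ$ is an inductive limit of matrix algebras over $B$, so it would be stably finite if $B$ were.
\end{proof}

\subsection{Linearisation}
For the rest of this section $\Gamma$ is a tame discrete quantum group generated by $U\in M_N(\cO(\G))$, and $\Sigma$, $I$, $\K$ are as in Section 2. Modulo $I^2$, the two unitarity conditions on $U$ become a linear equation for the elements of $\Sigma$. Tameness makes this equation contractive.

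\begin{lem}\label{lem:contract}
There is $C\ge1$ such that every $b\in\Sigma$ can be written as a finite sum
\begin{equation}\label{expansion}
b=\sum_ix_ib_iy_i+\sum_jx_j'b_j'z_jb_j''y_j',
\end{equation}
with $b_i,b_j',b_j''\in\Sigma$ and coefficients in $\cO(\G)$ satisfying
\[\sum_i\|x_i\|\|y_i\|\le\frac12,\qquad\sum_j\|x_j'\|\|z_j\|\|y_j'\|\le C.\]
\end{lem}

\begin{proof}
The ideal $I^2$ is spanned by elements $x'b'zb''y'$, and $\Sigma$ is finite. So it suffices to find the first sum modulo $I^2$. The space $I/I^2$ is a module over $\mathcal{A}=\cO(\K)\ot\cO(\K)^\op$, with $(x\ot y^\op)\xi=x\xi y$.

Decompose $U$ into blocks $U_{st}$ indexed by the eigenvalues of $\rho$, and fix two eigenvalues $s>t$. Let $v$ and $w$ be the images of $U_{ss}$ and $U_{tt}$ over $\cO(\K)$. They are unitary, and so are their transposes, since $\K$ is of Kac type. Let $\beta$ and $\gamma$ be the images of $U_{st}$ and $U_{ts}$ over $I/I^2$. The $(s,t)$ block of $U^*U=1$ reads $v^*\beta+\gamma^*w=0$, that is,
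\begin{equation}\label{first}
\gamma^*=-v^*\beta w^*.
\end{equation}
For $\rho_i=s$ and $\rho_j=t$, relation \eqref{twisted} with $i$ and $j$ exchanged reads
\[s^{-1}\sum_k\gamma_{jk}^*v_{ik}+t^{-1}\sum_mw_{jm}^*\beta_{im}=0.\]
Substituting \eqref{first} we get
\begin{equation}\label{second}
\sum_mw_{jm}^*\beta_{im}=\frac ts\sum_k(v^*\beta w^*)_{kj}\,v_{ik}.
\end{equation}
Consider the following operators on matrices $\xi$ over $I/I^2$ of the same shape as $\beta$:
\[T_1\xi=v^*\xi,\qquad T_2\xi=\xi w^*,\qquad(T_3\xi)_{ij}=\sum_k\xi_{kj}v_{ik},\qquad(T_4\xi)_{ij}=\sum_mw_{jm}^*\xi_{im}.\]
Regard $\xi$ as a column vector, so that each $T_r$ is given by a square matrix over $\mathcal A$ of size at most $N^2$. A matrix $(y_{ij}^\op)$ is unitary exactly when $(y_{ji})$ is unitary, so all four matrices are unitary. Put $T=T_4^{-1}T_3T_2T_1$. Equation \eqref{second} says that $\beta=(t/s)T\beta$. Hence
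\begin{equation}\label{iterate}
\beta=(t/s)^nT^n\beta,\qquad n\ge1.
\end{equation}

Let $c_n$ be the largest projective tensor norm of an entry of $T^n$, where $\cO(\K)$ carries its universal C*-norm. We claim that $(t/s)^nc_n\to0$.

Suppose that the unimodular quotient is classical. After a unitary change of basis in the eigenspaces of $\rho$, the matrices $v$ and $w$ are diagonal with group elements as entries. Then $T^n$ is diagonal, and its entries are elementary tensors of unitaries. So $(c_n)$ is bounded, also in the original basis.

Suppose that the unimodular quotient has subexponential growth. The entries of $T^n$ lie in $\cO_{2n}(\K)\ot\cO_{2n}(\K)^\op$. Put $k_n=\dim\cO_{2n}(\K)$. The space $\cO_{2n}(\K)$ is spanned by the coefficients of finitely many irreducible representations $\alpha$. For the Haar trace of $\K$, it has an orthonormal basis $(a_\lambda)$ consisting of the coefficients of these unitaries multiplied by $(\dim\alpha)^{1/2}$. In particular $\|a_\lambda\|^2\le k_n$. An entry of the unitary $T^n$ has $L^2$-norm at most $1$, so it equals $\sum\zeta_{\lambda\mu}a_\lambda\ot a_\mu^\op$ with $\sum|\zeta_{\lambda\mu}|^2\le1$. By the Cauchy--Schwarz inequality,
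\[c_n\le\sum_\lambda\|a_\lambda\|^2\le k_n^2.\]
This grows subexponentially, which proves the claim.

Take $n$ large in \eqref{iterate} and lift the coefficients to $\cO(\G)$ using \eqref{lift}. Then every entry of $U_{st}$ is congruent modulo $I^2$ to a sum $\sum x_ib_iy_i$ with $\sum\|x_i\|\|y_i\|\le1/(2N^2)$. By \eqref{first}, the adjoints of the entries of $U_{ts}$ have such expressions with the bound $1/2$. The remaining elements of $\Sigma$ are handled by taking adjoints.
\end{proof}

\subsection{Summability}
Put $\eta=1/(4C)$, with $C$ as in Lemma \ref{lem:contract}.

\begin{lem}\label{lem:summable}
Let $\phi\colon\cO(\G)\to B$ be a unital $*$-homomorphism into a C*-algebra, and let $\tau$ be a trace on $B$. Then
\[\max_{b\in\Sigma}\tau(|\phi(b)|)\le4C\max_{b\in\Sigma}\tau\big((|\phi(b)|-\eta)_+\big).\]
\end{lem}

\begin{proof}
We omit $\phi$ from the notation. For $b\in\Sigma$ put $b^\sharp=bf(|b|)$, where $f(r)=(r-\eta)_+/r$, and $b^\flat=b-b^\sharp$. Then $|b^\sharp|=(|b|-\eta)_+$, $\|b^\flat\|\le\eta$ and $\|b\|\le1$. In \eqref{expansion} replace each $b_j'$ by $b_j'^\flat+b_j'^\sharp$. This gives
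\[b=\sum_ix_ib_iy_i+\sum_jx_j'b_j^\sharp y_j'\]
with new elements $b_i,b_j\in\Sigma$ and new coefficients in $B$, where
\[\sum_i\|x_i\|\|y_i\|\le\frac12+C\eta=\frac34,\qquad\sum_j\|x_j'\|\|y_j'\|\le C.\]
Substitute these identities into the first sum repeatedly. After $n$ steps, $b$ is within $(3/4)^n$ of a finite sum $r_n$ of terms $xb_j^\sharp y$ with $\sum\|x\|\|y\|\le4C$. Thus $\tau(|r_n|)\le4C\max_{b\in\Sigma}\tau(|b^\sharp|)$. Since $|r_n|\to|b|$ in norm, the lemma follows from lower semicontinuity.
\end{proof}

\section{Application to stable finiteness}

So\l tan's result quoted in the introduction rests on the fact that tracial states on $\cO(\G)$ factor through $\cO(\K)$. For tame quantum groups we can now prove the same for homomorphisms into exact stably finite algebras.

\begin{thm}\label{thm:finite}
Let $\Gamma$ be a tame discrete quantum group with dual $\G$. Every unital $*$-homomorphism $\phi$ from $\cO(\G)$ into a unital exact stably finite C*-algebra $B$ factors through $\cO(\K)$.
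\end{thm}

\begin{proof}
We keep the notation of Section 4 and again omit $\phi$. Suppose that $\phi$ does not vanish on $I$. Then
\[y=\sum_{\rho_i\ne\rho_j}u_{ij}^*u_{ij}\]
is a nonzero element of $B$. We will construct projections as in Proposition \ref{prop:criterion}.

For each eigenvalue $s$ of $\rho$ other than the smallest, let $P_s\in M_N(\CC)$ be the spectral projection of $\rho$ for $[s,\infty)$. Up to a scalar matrix, $\log\rho=\sum_s\lambda_sP_s$ with all $\lambda_s>0$. For any matrix $H=\diag(H_1,\dots,H_N)$ in the real span of the $P_s$, the relations $U^*U=1$ and \eqref{balance} give
\[(\Tr\ot\id)(H-U^*HU)=\sum_{i,j}(H_j-H_i)u_{ij}^*u_{ij}=\sum_{\rho_i\ne\rho_j}\Big(\frac{\rho_i}{\rho_j}-1-(H_i-H_j)\Big)u_{ij}^*u_{ij}.\]
When $H=\sum_s\lambda_sP_s$, the coefficients on the right have the form $r-1-\log r$ with $r\neq1$, so they are strictly positive. They remain so when the $\lambda_s$ are replaced by nearby positive rationals. Clearing denominators, we find positive integers $m_s$ and $\kappa_0>0$ such that the equivalent projections
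\[P=\bigoplus_sP_s^{\oplus m_s},\qquad P'=\bigoplus_s(U^*P_sU)^{\oplus m_s}\]
and their difference $D=P-P'$ satisfy
\begin{equation}\label{positive}
(\Tr\ot\id)(D)\ge\kappa_0\,y.
\end{equation}
In particular $D\ne0$.

Next we choose $\delta$. Suppose that $\|P(1-P')P\|\le\delta$ in some quotient of $B$. In that quotient $\|(1-P_s)UP_s\|^2\le\delta$ for all $s$, so $\|u_{ij}\|^2\le\delta$ whenever $\rho_i<\rho_j$. These are exactly the entries with negative coefficients in \eqref{balance}. Hence $\|b\|^2\le C_1\delta$ there for all $b\in\Sigma$, where $C_1$ depends only on $\rho$. Fix $\delta\in(0,1)$ with $C_1\delta\le\eta^2/4$.

Let $\tau$ be a trace on $B$ with $d_\tau((P(1-P')P-\delta)_+)<\infty$, and let $J$ be the closure of the ideal $\{x:\tau(|x|)<\infty\}$. The previous paragraph applies to $B/J$ and shows that $(|b|-\eta/2)_+\in J$ for $b\in\Sigma$. Thus $\tau((|b|-\eta)_+)<\infty$. By Lemma \ref{lem:summable}, all the numbers $\tau(|b|)$ are finite, and so $\tau(y)<\infty$. Since $(r-\eta)_+\le r^2/\eta$, the same lemma gives
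\[\tau(|b|)\le\frac{4C}{\eta}\,\tau(y),\qquad b\in\Sigma.\]
Now $P_s-U^*P_sU=U^*(UP_s-P_sU)$, and up to sign the nonzero entries of $UP_s-P_sU$ belong to $\Sigma$. Therefore $\tau(|D|)\le C_2\tau(y)<\infty$, with $C_2$ independent of $\tau$. By \eqref{positive},
\[\tau(D)\ge\kappa_0\tau(y)\ge\frac{\kappa_0}{C_2}\,\tau(|D|).\]
Proposition \ref{prop:criterion} shows that $B$ is not stably finite, a contradiction.
\end{proof}

\begin{cor}\label{cor:finite}
Let $\Gamma$ be a discrete quantum group such that $\Cr(\Gamma)$ is exact.
\begin{enumerate}
\item If $\Cr(\Gamma)$ is stably finite, then every tame subgroup of $\Gamma$ is unimodular.
\item If $\Gamma$ is locally tame, then $\Cr(\Gamma)$ is stably finite if and only if $\Gamma$ is unimodular.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The Hopf $*$-algebra of a tame subgroup embeds in $\Cr(\Gamma)$. By Theorem \ref{thm:finite}, its ideal $I$ is zero.

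(2) If $\Gamma$ is unimodular, then $h$ is a faithful tracial state, so $\Cr(\Gamma)$ is stably finite. Conversely, (1) shows that $S^2=\id$ on each tame subgroup, and hence on their union.
\end{proof}

\begin{rem}
The duals of the $q$-deformations of compact semisimple Lie groups have polynomial growth, so they are tame. Tameness can also hold with no information on growth. Suppose that $\G$ has a unitary representation $U$ of dimension at least two whose Woronowicz matrix has no repeated eigenvalue. Then $U$ generates a non-unimodular subgroup. In the unimodular quotient of this subgroup $U$ becomes diagonal, so that quotient is classical. Thus the existence of one such representation prevents $\Cr(\Gamma)$ from being both exact and stably finite.
\end{rem}

\section{Quantum Rosenberg Conjecture}

We can now strengthen \cite[Theorem 6.1]{AS} in both directions. Recall that $(\dagger)$ marks the assertions which use Theorem \ref{thm:Lin}.

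\begin{thm}\label{thm:main}
Let $\Gamma$ be a countable discrete quantum group.
\begin{enumerate}
\item If $\Gamma$ is amenable and unimodular, then $\Cr(\Gamma)$ embeds unitally in a separable simple nuclear C*-algebra with a unique tracial state, and this state extends the Haar state.
\item If $\Cr(\Gamma)$ is quasidiagonal, then $\Gamma$ is amenable and all its tame subgroups are unimodular. If in addition $\Gamma$ is locally tame, for instance of subexponential growth, then $\Gamma$ is unimodular.
\item $(\dagger)$ If $\Gamma$ is amenable and unimodular, then the Haar state and the algebra $\Cr(\Gamma)$ are quasidiagonal.
\item $(\dagger)$ The equivalence \eqref{ideal} holds whenever $\Gamma$ is unimodular or locally tame. In particular, if $\Gamma$ has subexponential growth, then quasidiagonality of $\Cr(\Gamma)$, stable finiteness of $\Cr(\Gamma)$ and unimodularity of $\Gamma$ are equivalent.
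\end{enumerate}
\end{thm}

\begin{proof}
(1) The algebra $\Cr(\Gamma)$ is unital, separable and nuclear, and $h$ is a faithful tracial state on it. Apply Theorem \ref{thm:embed}.

(2) Amenability is the first assertion of \cite[Theorem 6.1]{AS}. Hence $\Cr(\Gamma)$ is nuclear, and so exact. It is stably finite because it is quasidiagonal. Apply Corollary \ref{cor:finite}.

(3) By Theorem \ref{thm:Lin}, the tracial state of the simple algebra in (1) is quasidiagonal. So is its restriction $h$. As $h$ is faithful, $\Cr(\Gamma)$ is quasidiagonal.

(4) This follows from (2), (3) and Corollary \ref{cor:finite}(2), since subexponential growth implies both amenability and local tameness.
\end{proof}

For locally tame quantum groups with the $\langle{\rm Cof}\rangle$-Baum--Connes property, part (2) and \cite[Theorem 6.1]{AS} give \eqref{ideal} without Lin's theorem.

Granting Lin's theorem, the only case of \eqref{ideal} left open is that of an amenable non-unimodular $\Gamma$ in which every finitely generated non-unimodular subgroup has a unimodular quotient that is non-classical and of exponential growth. Tameness was used only to bound the numbers $c_n$ in Lemma \ref{lem:contract}. We do not know whether the conclusion of that lemma follows from amenability of $\Gamma$. If it does, then \eqref{ideal} holds in general.

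\end{document}
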